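\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ns}{N^{\mathrm{sch}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Blow-up for defocusing NLS on a modulation space]{Finite time blow-up for defocusing nonlinear Schr\"odinger equations on the modulation space $\cM^{\infty,1}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for every odd power at least seven, the defocusing NLS on the real line is not globally well-posed in the modulation space $\cM^{\infty,1}$. The Cauchy data whose solutions become unbounded in finite time are dense in the closure of the Schwartz class. In particular, they can be arbitrarily small.
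\end{abstract}

\maketitle

\section{Introduction and statement of results}

Modulation spaces are a natural setting for rough or slowly decaying solutions of Schr\"odinger equations. The free propagator is bounded on them \cite{bgor}, although it is unbounded on $L^p$ for $p\neq2$, and the spaces $\cM^{p,1}$ are algebras. From these two facts, B\'enyi and Okoudjou \cite{bo} deduced that the nonlinear Schr\"odinger equation (NLS) with any odd power and either sign is locally well-posed in $\cM^{p,1}$, $1\le p\le\infty$. They named global well-posedness as the next goal, and the problem was raised again, for $p=2$, in \cite[Question 7.2]{rsw}. Since blow-up is classical for the focusing sign, the question mainly concerns defocusing equations.

We consider the case in which a positive answer looks most likely, that of one space dimension:
\begin{equation}\label{nls}
(NLS)\qquad i\partial_tu+\partial_x^2u=f(u),\qquad f(u)=|u|^{2k}u,\qquad u(0,x)=u_0(x),
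\end{equation}
where $x\in\R$ and $k$ is a positive integer. This equation is energy-subcritical for every $k$, and all of its solutions with data in $H^1(\R)$ are global and bounded.

Let us recall the definition of the spaces; see \cite{gr} for their general theory. Fix an even, nonnegative $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and write $D=-i\partial_x$. Then $|\varphi(D-\eta)u(x)|$ is the modulus of a short-time Fourier transform of $u$, and $\cM^{p,1}(\R)$ consists of the tempered distributions for which
$$\|u\|_{\cM^{p,1}}=\int_\R\|\varphi(D-\eta)u\|_{L^p}\,d\eta<\infty .$$
We abbreviate $\cM=\cM^{\infty,1}(\R)$, and we denote by $\cM_0$ the closure in $\cM$ of the Schwartz class $\cS$. The elements of $\cM_0$ are continuous and vanish at infinity. By a solution we mean a continuous $\cM$-valued solution of Duhamel's formula. It is unique and has a maximal interval of existence \cite[Theorem 1]{bo}.

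The known global results for \eqref{nls} in modulation spaces are positive, and most of them concern the cubic equation, $k=1$. For finite $p$ we refer to Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{chkp}, Oh and Wang \cite{ow}, Schippa \cite{sch} and Klaus \cite{kl1}. Bounded data were studied by Dodson, Soffer and Spencer \cite{dss}, and Oh \cite{oh} obtained global solutions for a class of regular limit periodic data. Very recently, Kotani, Wang, Xu and Zhang \cite{kwxz} solved the cubic equation globally for data with five bounded derivatives, and Klaus \cite{kl2} proved that \eqref{nls} with $k=1$ is globally well-posed in all of $\cM^{\infty,1}(\R)$. These last two proofs rely on complete integrability.

The purpose of this paper is to show that the defocusing sign does not suffice: global well-posedness in $\cM^{\infty,1}(\R)$ {\it fails} for every mass-supercritical odd power, that is, for all $k\ge3$. Our main results are as follows.

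\begin{theorem}\label{main}
Let $k\ge3$. There exist $u_0\in\cM_0$ and $T<\infty$ such that the solution of \eqref{nls} belongs to $C([0,T),\cM_0)$ and
\begin{equation}\label{blow}
\lim_{t\to T}\|u(t)\|_{L^\infty}=\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{dense}
Let $k\ge3$. There is a constant $C=C(k)$ with the following property. For every $\phi\in\cM_0$ and every $T\ge1$, there exists $u_0\in\cM_0$ with
$$\|u_0-\phi\|_{\cM^{\infty,1}}\le C\,T^{-1/(2k)}$$
whose solution belongs to $C([0,T),\cM_0)$ and satisfies \eqref{blow}. In particular, the data that lead to finite time blow-up are dense in $\cM_0$.
\end{theorem}

\noindent{\bf Remark 1.} This is not the dispersive blow-up of Bona and Saut \cite{bs}, which is caused by linear focusing. Here the free evolution of $u_0$ is bounded on every bounded time interval. It also differs from the defocusing blow-up of Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs}, which occurs for energy-supercritical equations in high dimensions. Our solutions draw mass and energy from small, fast waves that arrive from far away. The region where they are large escapes to $x=+\infty$, and they stay bounded on $[0,T)\times(-\infty,R]$ for every $R$.

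\smallskip

\noindent{\bf Remark 2.} By adding dummy variables, we obtain blow-up from small data in $\cM^{\infty,1}(\R^d)$ for all $d\ge1$ and $k\ge3$. Moreover, the proof of Theorem \ref{main} applies to $f(u)=G(|u|^2)u$ for any polynomial $G$ of degree at least $3$ with nonnegative coefficients. Thus the theorem of \cite{kl2} does not survive the addition of a term $\eps|u|^6u$, however small $\eps>0$ is.

\smallskip

\noindent{\bf Remark 3.} Together with \cite{kl2}, Theorem \ref{main} decides the global problem in $\cM^{\infty,1}(\R)$ for every $k\neq2$. Our method does not reach the quintic equation, and we make no claim for finite $p$ or for weighted spaces of positive regularity.

\smallskip

The mechanism is the following. Five wave trains of amplitude $\eps$ and very high frequency can resonate with a slow pulse. If the pulse has amplitude $A$ and the phases are kept matched, then $\dot A\approx\eps^5A^{2k-4}$. This is superlinear exactly when $k\ge3$. The trains may carry as much mass as we wish, while their norm in $\cM$ is only $O(\eps)$. In Section 2 we show that such trains act as external controls. In Section 3 we construct an explicit blow-up solution of the controlled equation. A single pulse would disperse too soon, so each pulse emits a longer one, which is then amplified in its turn.

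Several ingredients have earlier sources. Multiphase geometric optics for NLS was developed by Carles, Dumas and Sparber \cite{cds}, and the five-wave resonance that creates the zero mode appears in the work of Carles and Kappeler \cite{ck}. Christ \cite{ch} replaced a force by interactions of higher frequencies to construct nonunique generalized solutions. Averaging by rapid switching is the relaxation method of control theory, as used for instance by Agrachev and Sarychev \cite{as}.

\section{Resonant wave trains and averaging estimates}

Throughout, $k\ge3$ is fixed and $r=2k+1$. We write $\cL=i\partial_t+\partial_x^2$ and $S(t)=e^{it\partial_x^2}$, and we normalize the Fourier transform so that $u(x)=\int\hat u(\mu)e^{i\mu x}\,d\mu$. The notation $A\lesssim B$ means that $A\le CB$ for a constant $C$.

We use the following standard facts \cite{bgor,bo,kl2}. The space $\cM$ is a Banach algebra, $\cM_0$ is a closed ideal, and $S(t)$ is a strongly continuous group on both. The norm is invariant under translation, conjugation and multiplication by $e^{iKx}$. Finally,
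\begin{equation}\label{basic}
\|u\|_{L^\infty}\le\|u\|_{\cM}\lesssim\|u\|_{C_b^2},\qquad \|u(c\,\cdot)\|_{\cM}\lesssim\|u\|_{\cM}\quad(0<c\le1).
\end{equation}

For a compact interval $J=[t_-,t_+]$ we set
$$[F]_J=\sup_{t\in J}\Big\|\int_t^{t_+}S(t-t')F(t')\,dt'\Big\|_{\cM},$$
where the integral is taken in $\cS'$. A family $F_\lambda$ is {\it negligible} on $J$ if $[F_\lambda]_J\to0$. It is enough to check this on each interval of a finite partition of $J$.

\begin{lemma}\label{negl}
The family $F_\lambda$ is negligible on $J$ in each of the following cases.
\begin{itemize}
\item[(a)] $F_\lambda\to0$ in $L^1(J,\cM)$, or $F_\lambda=\cL G_\lambda$ with $G_\lambda\to0$ in $C(J,\cM)$.
\item[(b)] $F_\lambda=e^{iK_\lambda x}G_\lambda$, where $|K_\lambda|\to\infty$ and the $G_\lambda(t)$ lie in a bounded subset of $\cS$.
\item[(c)] Each $\partial_x^jF_\lambda$, $j\ge0$, is uniformly bounded, and $\int_t^{t_+}F_\lambda(t',x)\,dt'\to0$ uniformly on $J\times\R$.
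\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Duhamel's formula. For (b), use the identity
$$S(\tau)(e^{iKx}G)=e^{iKx-iK^2\tau}(S(\tau)G)(x-2K\tau).$$
After we remove the factor $e^{iKx}$, the Duhamel integral and its first two derivatives are bounded by $C\int(1+|x-2K\tau|)^{-2}d\tau\lesssim|K|^{-1}$. Now apply \eqref{basic}.

In (c), the primitive $G_\lambda=\int_t^{t_+}F_\lambda$ tends to zero in $C_b^4$ by interpolation. Hence $G_\lambda$ and $\partial_x^2G_\lambda$ tend to zero in $\cM$, uniformly in $t$, and we integrate by parts in $t'$.
\end{proof}

\begin{lemma}\label{stab}
Let $N(t,u)$ be a polynomial in $u,\bar u$ whose coefficients are piecewise continuous maps from $J$ to $\C+\cM_0$, with $N(t,0)\in\cM_0$. Given $B,\delta>0$, there is $\delta'>0$ with the following property. If $w\in C(J,\cM_0)$ has norm at most $B$ and $[\cL w-N(t,w)]_J\le\delta'$, then the solution of $\cL u=N(t,u)$, $u(t_+)=w(t_+)$, exists in $C(J,\cM_0)$ and $\|u-w\|_{C(J,\cM)}\le\delta$.
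\end{lemma}

\begin{proof}
The contraction principle gives a local solution in $\cM_0$, which continues as long as it is bounded. While $\|u-w\|_\cM\le1$, we have
$$\|(u-w)(t)\|_\cM\le\delta'+C_B\int_t^{t_+}\|(u-w)(t')\|_\cM\,dt'.$$
Gronwall's inequality and a continuity argument finish the proof.
\end{proof}

We next choose the frequencies of the wave trains. Split $\{1,\dots,r+5\}$ into a block $\cB_0$ of size $5$ and a block $\cB_1$ of size $r$. For $\beta\in\{0,1\}$, fix a vector $e^\beta\in\Z^{r+5}$ whose entries are $\pm1$ on $\cB_\beta$, are zero elsewhere, and add up to $1$. We write $\xi^2=(\xi_j^2)_j$, and we denote the standard basis vectors by $\mathbf 1_j$.

\begin{lemma}\label{freq}
There is a vector $\xi\in\R^{r+5}$ with distinct negative entries such that $e^\beta\cdot\xi=e^\beta\cdot\xi^2=0$ for $\beta=0,1$, and such that the following hold for $\nu\in\Z^{r+5}$.
\begin{itemize}
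\item[(a)] If $\nu\cdot\xi=0$, then $\nu\in\Z e^0+\Z e^1$.
\item[(b)] If $\sum\nu_j=1$, $\sum|\nu_j|\le r$ and $\nu\cdot\xi^2=(\nu\cdot\xi)^2$, then $\nu$ is $e^0$, $e^1$ or some $\mathbf 1_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the form $q_\beta=e^\beta\cdot\xi^2$ on $\R^{\cB_\beta}$. The hyperplane $H_\beta=\{e^\beta\cdot\xi=0\}$ is the $q_\beta$-orthogonal complement of $(1,\dots,1)$, where $q_\beta=1$. So $q_\beta$ is nondegenerate on $H_\beta$, and it is irreducible because $\dim H_\beta\ge4$.

Let $Z_\beta$ be the set of zeros of $q_\beta$ in $H_\beta$ with negative entries. It is a nonempty smooth hypersurface: put $-1,-1,-4$ in three positions with sign $+$, put $-3,-3$ in two positions with sign $-$, and put $-1$ elsewhere. A polynomial that vanishes on an open piece of $Z_\beta$ is divisible by $q_\beta$. Scaling the two blocks separately, we see that a linear form on $H_0\times H_1$ vanishing on an open piece of $Z_0\times Z_1$ is zero, and that such a quadratic form equals $c_0q_0+c_1q_1$.

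By Baire's theorem, we can choose $\xi\in Z_0\times Z_1$ so that each of the countably many forms $\nu\cdot\xi$ and $\nu\cdot\xi^2-(\nu\cdot\xi)^2$ which vanishes at $\xi$ vanishes on an open piece. This gives (a), and (a) implies that the entries are distinct.

In (b), we find real numbers $c_0,c_1$ such that $m=\nu-c_0e^0-c_1e^1$ satisfies $m\cdot\xi^2=(m\cdot\xi)^2$ identically on $H_0\times H_1$. Put $e=e^0+e^1$ and $b_j=e_jm_j$. We test this identity and its polarization on the vectors $e_i\mathbf 1_i-e_j\mathbf 1_j$, with $i\neq j$ in one block. For disjoint pairs $\{i,j\}$ and $\{i',j'\}$ of this kind we get
$$m_i+m_j=(b_i-b_j)^2,\qquad (b_i-b_j)(b_{i'}-b_{j'})=0 .$$
By the second identity, the $b_j$ are constant on each block, with at most one exceptional index altogether. Each block has two nonexceptional indices with $e_i=e_j$, so the constants vanish by the first identity. An exceptional entry satisfies $m_j=m_j^2$. Hence $m=0$ or $m=\mathbf 1_j$, and $c_0,c_1$ are integers.

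If $m=\mathbf 1_j$, then $c_1=-c_0$ and $(r+5)|c_0|-1\le r$, so $\nu=\mathbf 1_j$. If $m=0$, then $c_0+c_1=1$ and $5|c_0|+r|c_1|\le r$, so $\nu$ is $e^0$ or $e^1$.
\end{proof}

We can now introduce the controlled equation. For $q\in\Z$ and $\eps\ge0$, let $f_q^\beta(u;\eps)$ be the Fourier coefficient with index $qe^\beta$ of the function
$$(\phi_j)_j\mapsto f\Big(u+\eps\sum_{j\in\cB_\beta}e^{i\phi_j}\Big),$$
and set $f^\beta(u;\eps,\psi)=\sum_qf^\beta_q(u;\eps)e^{iq\psi}$. The sum is finite, and $f_q^\beta(0;\eps)=0$ unless $q=1$. Since $f=\partial_{\bar u}|u|^{2k+2}/(k+1)$, the multinomial formula gives, for $c\in\C$,
\begin{equation}\label{coef}
\begin{gathered}
f_0^\beta=\partial_{\bar u}P^\beta(|u|^2;\eps),\qquad
cf_1^0+\bar cf_{-1}^0=\partial_{\bar u}\big[2Q(|u|^2;\eps)\Rea(c\bar u)\big],\\
cf_1^1+\bar cf_{-1}^1=k!\,(k+1)!\,\eps^rc .
\end{gathered}
\end{equation}
Here $P^\beta(s;\eps)$ and $Q(s;\eps)$ are polynomials in $s$ and $\eps$ with nonnegative coefficients. Their leading terms in $s$ are $s^{k+1}/(k+1)$ and a positive multiple of $\eps^5s^{k-2}$, respectively, and $Q$ is divisible by $\eps^5$. Thus the block $\cB_0$ produces a force that grows with $|u|$, while $\cB_1$ produces a force independent of $u$.

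It is convenient to place the blow-up time at $t=0$. Set
$$\tau_n=e^{-\sqrt n},\qquad t_n=-\sum_{m\ge n}\tau_m,\qquad I_n=[t_n,t_{n+1}],\qquad\eps_n=n^{-2}.$$
Note that $|t_n|$ decays faster than any power of $n$, and that $|t_{n+1}|/\tau_n\to\infty$. We work on $[t_{n_0},0)$, where $n_0=n_0(k)$ is large; in particular $|t_{n_0}|\le1$. For $l\ge0$ put
$$p_l=\frac1{(l+1)(l+2)},\qquad\eps_{n,l}=\frac{\eps_n}{(l+1)^2},\qquad\beta(l)=\min(l,1),$$
so that $\sum p_l=1$. Let $P_n=\sum_lp_lP^{\beta(l)}(\cdot\,;\eps_{n,l})$ and $Q_n=Q(\cdot\,;\eps_n)$. The {\it controlled equation} on $I_n$ is
\begin{equation}\label{ctrl}
\cL v=N_n(v,\kappa)+F,\qquad N_n(v,\kappa)=\partial_{\bar v}\big[P_n(|v|^2)+2Q_n(|v|^2)\Rea(\kappa\bar v)\big].
\end{equation}
The controls $\kappa$ and $F$ always belong to $C^\infty(I_n,\cS)$; they may jump from one interval to the next. With $\varrho=1/(2r+2)$, we measure the force by the subadditive quantity
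$$|F|_n=\sum_{j\in\Z}\ \sup_{t\in I_n,\ \mu\in[j,j+1]}|\hat F(t,\mu)|^\varrho .$$
If $M=2r+3$, then $M\varrho>1$. Hence, uniformly in $K\in\R$,
\begin{equation}\label{wm1}
|e^{iKx}F|_n\lesssim\sup_{t\in I_n}\|F(t)\|_{W^{M,1}}^\varrho .
\end{equation}
We call $\kappa$ {\it admissible} on $I_n$ if all the $\hat\kappa(t,\cdot)$ are supported in one interval of length $1$ and
$$\int\sup_{t\in I_n}|\hat\kappa(t,\mu)|\,d\mu\le\tfrac1{10}.$$

A {\it schedule} on $I_n$ consists of a smooth real function $\alpha$, a nonconstant real polynomial $\mu$, and two smooth functions $\eps^0,\eps^1\ge0$ with disjoint compact supports in the interior of $I_n$. It defines the nonlinearity
$$\Ns(u)=f^\beta\big(u;\eps^\beta(t),\mu(t)x+\alpha(t)\big)\quad\text{whenever }\eps^{1-\beta}(t)=0,$$
which is just $f(u)$ when both amplitudes vanish. The {\it cost} of the schedule is
$$\sum_{j\in\Z}\sup\big\{\eps^0(t)+\eps^1(t):\ \mu(t)\in[j,j+1]\big\},$$
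where an empty supremum is zero.

\begin{lemma}\label{switch}
Let $n\ge n_0$, let $\kappa$ be admissible on $I_n$, and let $|F|_n\le\eps_n$. For every $v\in C(I_n,\cM_0)$ and $\delta>0$ there is a schedule of cost at most $C(k)\eps_n$ such that
$$[\Ns(v)-N_n(v,\kappa)-F]_{I_n}<\delta .$$
\end{lemma}

\begin{proof}
Let $B_0$ be the unit interval that supports $\hat\kappa$. Choose a smooth positive function $w_0\ge4\sup_t|\hat\kappa|$ on $B_0$ with integral $p_0=1/2$. Cover the support of $\hat F$ by distinct intervals $B_1,B_2,\dots$ of the form $[j,j+1]$, listed in decreasing order of $\sup|\hat F|$, and put $w_l=p_l$ on $B_l$. Since $n_0$ is large,
$$\sup_{I_n\times B_l}|\hat F|\le(\eps_n/l)^{2r+2}\le\tfrac14p_l\,\eps_{n,l}^r\qquad(l\ge1).$$

Divide $\R/\Z$ into arcs $\Theta_l$ of length $p_l$. Let $\mu_*$ map each $\Theta_l$ increasingly onto $B_l$, with $d\theta=w_l\,d\mu$. Define
$$c(t,\theta)=\frac{\hat\kappa(t,\mu_*(\theta))}{w_0(\mu_*(\theta))}\ \text{ on }\Theta_0,\qquad
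c(t,\theta)=\frac{\hat F(t,\mu_*(\theta))}{k!\,(k+1)!\,p_l\,\eps_{n,l}^r}\ \text{ on }\Theta_l,\ l\ge1 .$$
Then $|c|\le1/4$. Let $\alpha_*(t,\theta,\cdot)$ be the inverse of the diffeomorphism
$$\alpha\mapsto\frac1{2\pi}\int_0^\alpha\big(1+2\Rea(\bar ce^{i\alpha'})\big)\,d\alpha' .$$
The function $e^{iq\alpha_*}$ is $1$-periodic in its last variable $\theta'$. Its mean is $c$ for $q=1$, is $\bar c$ for $q=-1$, and is zero for $|q|\ge2$. By \eqref{coef} and Fourier inversion,
\begin{equation}\label{mean}
\sum_l\int_{\Theta_l}\int_0^1f^{\beta(l)}\big(v;\eps_{n,l},\mu_*x+\alpha_*\big)\,d\theta'd\theta=N_n(v,\kappa)+F .
\end{equation}

Replace $\eps_{n,l}$ on the left by $\zeta(t,\theta)\eps_{n,l}$. Here $0\le\zeta\le1$ is a product of a smooth cutoff supported inside $I_n$ and a smooth cutoff supported in the interiors of finitely many arcs. The integrands are uniformly bounded in $\cM$. So if $\zeta=1$ outside a set of small measure, the left side of \eqref{mean} changes by as little as we wish in $L^1(I_n,\cM)$. We fix such a $\zeta$, and we modify $\mu_*$ and $c$ away from its support so that they become smooth on the circle.

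Let $h>0$ be small. Put $\eps^{\beta(l)}(t)=\zeta(t,t/h)\eps_{n,l}$ when $t/h\in\Theta_l$, and let the amplitudes vanish otherwise. Put $\alpha(t)=\alpha_*(t,t/h,\sqrt2\,t/h)$, and let $\mu$ be a nonconstant polynomial within distance $h$ of $\mu_*(t/h)$ in $C^2(I_n)$. This schedule has cost $\lesssim\sum_l\eps_{n,l}\lesssim\eps_n$. The function $\Ns(v)$ is a finite sum of terms
$$G(t,x)\,b(t,t/h,\sqrt2\,t/h)\,e^{iq\mu(t)x},$$
where $G$ is a monomial in $v,\bar v$ and $b$ is smooth and periodic in its last two variables. It remains to show that each term differs from its mean $G\iint b\,e^{iq\mu_*x}\,d\theta\,d\theta'$ by a family that is negligible as $h\to0$.

If $G\neq1$, then $G\in C(I_n,\cM_0)$. By approximation we may take $G$ to be a step function of $t$ with values in $C_c^\infty$. By Weyl's equidistribution theorem, the time primitive of the difference tends to zero uniformly, and Lemma \ref{negl}(c) applies.

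If $G=1$, Weyl's theorem gives this convergence for bounded $x$. In this case $q=1$ and $b$ vanishes where $\zeta$ does. On the support of the term we have $|\mu'|\gtrsim h^{-1}$ and $|\mu''|\lesssim h^{-2}$. An integration by parts in $t$ shows that its primitive is $O(1/|x|)$, uniformly in $h$. An integration by parts in $\theta$ gives the same bound for its mean. Again Lemma \ref{negl}(c) applies.
\end{proof}

The next lemma realizes a schedule by wave trains. Fix $n\ge n_0$, and suppose that $\kappa$ is given on the intervals $I_m$, $m>n$. Define
$$\big(\tilde N(u),\,g(t,s)\big)=\begin{cases}\big(f(u),\,s^k\big),&t<t_{n+1},\\ \big(N_m(u,\kappa),\,P_m'(s)\big),&t\in I_m,\ m>n.\end{cases}$$
Thus $\tilde N(u)$ is the sum of $g(t,|u|^2)u$ and terms that contain $\kappa$ or $\bar\kappa$. Since $|t_{n+1}|/\tau_n$ is large and the $\xi_j$ are distinct, for all large $n'\ge n+2$ we have
\begin{equation}\label{sep}
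\text{the intervals }\xi_j\cdot[t-t_{n+1},t-t_n]\text{ are pairwise disjoint for }t_{n'}\le t\le0 .
\end{equation}

\begin{lemma}\label{trains}
Fix a schedule on $I_n$, an index $n'$ as in \eqref{sep}, and $v\in C(J,\cM_0)$, where $J=[t_{n_0},t_{n'}]$. There are functions $z_\lambda\in C([t_{n_0},0),\cS)$, smooth on each $I_m$, with the following properties as $\lambda\to\infty$.
\begin{itemize}
\item[(i)] $\limsup_\lambda\sup_t\|z_\lambda(t)\|_\cM$ is at most $C(k)$ times the cost of the schedule.
\item[(ii)] The family $\cL z_\lambda-\tilde N(v+z_\lambda)+\tilde N(v)+1_{I_n}\big(\Ns(v)-f(v)\big)$ is negligible on $J$.
\item[(iii)] For $t\ge t_{n'}$, with positive constants independent of $t$ and $\lambda$, the function $z_\lambda(t)$ is supported in $[-C\lambda,-c\lambda]$ and
$$\|z_\lambda\|_{C_b^M}\le C\lambda^M,\qquad\|\cL z_\lambda-g(t,|z_\lambda|^2)z_\lambda\|_{W^{M,1}}\le C\lambda^{-1}|t| .$$
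\end{itemize}
\end{lemma}

\begin{proof}
{\it Construction.} Let $\Sigma$ be a primitive of $\mu$. Set $y=x/\lambda$ and
$$s_j=t-\frac{y}{2\xi_j},\qquad\Phi_j=\lambda\xi_jx-\lambda^2\xi_j^2t+\lambda\omega_j\Sigma(s_j).$$
To define the $\omega_j$, choose in each block two indices $j',j''$ with sign $+$, put
$$\omega_{j'}=-\omega_{j''}=\Big(\frac1{2\xi_{j''}}-\frac1{2\xi_{j'}}\Big)^{-1},$$
and let the other $\omega_j$ vanish. Then
\begin{equation}\label{phase}
e^\beta\cdot\Phi=x\,\mu^\beta(t,y),
\end{equation}
where $\mu^\beta(t,y)$ is the mean of $\mu$ over the interval between $s_{j'}$ and $s_{j''}$. In particular $\mu^\beta(t,0)=\mu(t)$, and $\mu^\beta(\cdot,y)$ is a polynomial with the same leading term as $\mu$.

For any function $a(t,s)$, a direct computation gives
\begin{equation}\label{wkb}
\cL\big(a(t,s_j)e^{i\Phi_j}\big)=e^{i\Phi_j}\Big[i\partial_ta+\frac1{4\xi_j^2}\big(i\omega_j\mu(s)+\lambda^{-1}\partial_s\big)^2a\Big]_{s=s_j}.
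\end{equation}
For $Z=\sum a_je^{i\phi_j}$, the coefficient of $e^{i\phi_j}$ in $g(t,|Z|^2)Z$ has the form $g_ja_j$, where $g_j$ is real and depends only on $t$ and on the squared moduli of the amplitudes. For $j\in\cB_\beta$, we let $a_j(t,s)$ solve
$$i\partial_ta_j=\Big(\frac{\omega_j^2\mu(s)^2}{4\xi_j^2}+g_j\Big)a_j,\qquad a_j(s,s)=\eps^\beta(s)e^{i\alpha(s)},$$
where all amplitudes in $g_j$ are evaluated at the same point $(t,y)$. These equations give $|a_j(t,s)|=\eps^\beta(s)$. So the $g_j$ are known functions, and the arguments of the $a_j$ are found by integration.

By \eqref{sep}, the trains have disjoint supports for $t\ge t_{n'}$. There we insert
$$a=a_j+\sum_{l=1}^{M+1}\lambda^{-l}a_{j,l}$$
in the bracket in \eqref{wkb}, and we require that the result equal $g(t,|a|^2)a$ through order $\lambda^{-M-1}$. At order zero this is the equation for $a_j$. At order $l$ it is a real-linear ordinary differential equation in $t$ for $a_{j,l}$, with a source determined by the previous terms. We solve it backwards from $a_{j,l}(0,s)=0$. Then $a_{j,l}$ vanishes for $s\notin I_n$, and it is $O(|t|)$ together with all its $s$-derivatives. We extend $a_{j,l}$ to $t\le t_{n'}$ as a constant in $t$, and we define
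$$z_\lambda=\sum_j\Big(a_j+\sum_{l=1}^{M+1}\lambda^{-l}a_{j,l}\Big)(t,s_j)\,e^{i\Phi_j}.$$

For $t\ge t_{n'}$, every term of the remainder contains a factor $\lambda^{-M-2}$ and at least one $a_{j,l}$, $l\ge1$, possibly differentiated or conjugated. The support has length $O(\lambda)$, and each $x$-derivative costs a factor $\lambda$. This proves (iii). In (i) and (ii), the $a_{j,l}$ contribute $O(1/\lambda)$ in $\cM$ by \eqref{basic} and \eqref{wkb}, so we ignore them from now on.

\smallskip
{\it Proof of {\rm(i)}.} The function $w=a_j(t,s_j)e^{i\lambda\omega_j\Sigma(s_j)}$ is bounded in $C_b^2$, so $|\varphi(D-\eta)w|\le C(1+|\eta|)^{-2}$. Its local frequency is $\eta_j(s_j)$, where $\eta_j=-\omega_j\mu/(2\xi_j)$. By Taylor's formula,
$$w(x-x')=w(x)e^{-i\eta_j(s_j)x'}+O\big(\lambda^{-1}(1+|x'|)^2\big).$$
Hence $\varphi(D-\eta)w=\varphi(\eta_j(s_j)-\eta)w+O(1/\lambda)$ uniformly. By dominated convergence,
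$$\limsup_\lambda\sup_t\|w\|_\cM\le\int\sup_s\eps^\beta(s)\,\varphi(\eta_j(s)-\eta)\,d\eta .$$
Splitting the supremum according to the unit interval that contains $\mu(s)$, we bound the right side by $C(k)$ times the cost.

\smallskip
{\it Proof of {\rm(ii)}.} Expand $\tilde N(v+z_\lambda)-\tilde N(v)$ as a finite sum of terms
$$G(t,x)\,b(t,y)\,e^{i\nu\cdot\Phi}.$$
Here $G$ is a monomial in $v,\bar v,\kappa,\bar\kappa$, and $b$ is a polynomial without constant term in the $a_j,\bar a_j$. The function $b$ is smooth on each $I_m\times\R$ and compactly supported in $y$. The factor $be^{i\nu\cdot\Phi-i\lambda(\nu\cdot\xi)x}$ has uniformly bounded $x$-derivatives of every order.

Suppose first that $G\neq1$. As before, we may take $G$ to be a step function with values in $C_c^\infty$. If $\nu\cdot\xi\neq0$, the term is negligible by Lemma \ref{negl}(b). Otherwise $\nu=c_0e^0+c_1e^1$ by Lemma \ref{freq}(a). By \eqref{phase}, the term then converges in $L^1(J,\cM)$ to
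\begin{equation}\label{limit}
G(t,x)\,b(t,0)\,e^{i(c_0+c_1)\mu(t)x}.
\end{equation}

Suppose next that $G=1$. These terms come from $g(t,|z_\lambda|^2)z_\lambda$, so $\sum\nu_j=1$ and $\sum|\nu_j|\le r$. By Lemma \ref{freq}(b), there are three cases.

The terms with $\nu=\mathbf 1_j$ add up to $\cL z_\lambda+O(1/\lambda)$, by \eqref{wkb} and the choice of the $a_j$.

If $\Omega=\nu\cdot\xi^2-(\nu\cdot\xi)^2\neq0$, then on each $I_m$ we have, in the norm of $\cM$,
$$be^{i\nu\cdot\Phi}=\cL\big(\lambda^{-2}\Omega^{-1}be^{i\nu\cdot\Phi}\big)+O(1/\lambda).$$
The term is negligible by Lemma \ref{negl}(a).

If $\nu=e^\beta$, we compare the term $b(t,y)e^{ix\mu^\beta(t,y)}$ with $b(t,0)e^{ix\mu(t)}$, which is \eqref{limit}. The difference tends to zero uniformly for bounded $x$. By van der Corput's lemma, the time primitives of both functions are $O(|x|^{-1/\deg\mu})$, uniformly in $y$. So the difference is negligible by Lemma \ref{negl}(c).

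It remains to add up the terms \eqref{limit}. At $y=0$ we have $a_j=\eps^\beta(t)e^{i\alpha(t)}$ for $j\in\cB_\beta$. At most one block is present at any time, and none is present outside $I_n$. By the definition of $f^\beta$, the sum is $1_{I_n}(\Ns(v)-f(v))$.
\end{proof}

We combine these lemmas to remove the controls from one interval. Fix a function $\kappa$ that is admissible on every $I_m$, $m\ge n_0$, and that satisfies
\begin{equation}\label{tail}
|\partial_x^j\kappa(t,x)|\le C_{j,l}\,|t_m|\,(1+|x|)^{-l}\qquad(t\in I_m,\ x\le0,\ j,l\ge0).
\end{equation}
We say that $v\in C([t_{n_0},0),\cM_0)$ is {\it controlled from $t_n$} if
\begin{itemize}
\item $\cL v=f(v)$ on $[t_{n_0},t_n]$;
\item $v$ solves \eqref{ctrl} on each $I_m$, $m\ge n$, with $\sup_{m\ge n}|F|_m/\eps_m<1$;
\item $v(t)$ vanishes on a fixed half-line $x\le-R$ for all $t$ close to $0$.
\end{itemize}

\begin{lemma}\label{step}
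If $v$ is controlled from $t_n$, then there is a function $v'$, controlled from $t_{n+1}$, such that
$$\sup_{t_{n_0}\le t<0}\|v'(t)-v(t)\|_\cM\le C(k)\,\eps_n .$$
\end{lemma}

\begin{proof}
Choose $n'$ so that \eqref{sep} holds and $v$ vanishes for $t\ge t_{n'}$, $x\le-R$. Take a schedule from Lemma \ref{switch}, and then $z_\lambda$ from Lemma \ref{trains}. On $J=[t_{n_0},t_{n'}]$, consider the equation
\begin{equation}\label{new}
\cL w=\tilde N(w)+1_{\{t>t_{n+1}\}}F .
\end{equation}
The error of $v+z_\lambda$ in \eqref{new} is the sum of the family in Lemma \ref{trains}(ii) and $1_{I_n}(N_n(v,\kappa)+F-\Ns(v))$. We make its seminorm $[\,\cdot\,]_J$ arbitrarily small by choosing first the schedule and then $\lambda$.

For large $\lambda$ we have $\|z_\lambda\|_\cM\le C(k)\eps_n$, with a constant independent of the schedule. Lemma \ref{stab} therefore gives a solution $v'$ of \eqref{new} on $J$ that stays within distance $\eps_n$ of $v+z_\lambda$ and agrees with it at $t_{n'}$.

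For $t\ge t_{n'}$ we put $v'=v+z_\lambda$. The two summands have disjoint supports when $\lambda$ is large. So on $I_m$, $m\ge n'$, the function $v'$ solves \eqref{ctrl} with a force $F'$ given by
$$F'-F=\big[\cL z_\lambda-N_m(z_\lambda,0)\big]-\big[N_m(z_\lambda,\kappa)-N_m(z_\lambda,0)-N_m(0,\kappa)\big].$$
Each term in the second bracket contains a factor $\kappa$ or $\bar\kappa$ and a factor $z_\lambda$ or $\bar z_\lambda$. By Lemma \ref{trains}(iii), \eqref{tail} and \eqref{wm1},
\begin{equation}\label{glue}
|F'-F|_m\le C(\lambda^{-1}|t_m|)^\varrho\le C'\lambda^{-\varrho}\eps_m,
\end{equation}
with constants independent of $m$ and $\lambda$. Hence $\sup_m|F'|_m/\eps_m<1$ for large $\lambda$.
\end{proof}

\section{A blow-up solution of the controlled equation}

We now construct the solution to which Lemma \ref{step} will be applied. All of its growth is produced by $\kappa$. The force $F$ only absorbs small errors caused by dispersion.

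\begin{lemma}\label{pulses}
If $n_0$ is large, there exist a function $\kappa$, admissible on every $I_n$ with $n\ge n_0$ and satisfying \eqref{tail}, and a function $U$, controlled from $t_{n_0}$, such that
$$\|U(t)\|_{L^\infty}\ge2^{n-1}\qquad(t\in I_n).$$
Moreover, $U$ vanishes for $x\le0$ and is bounded on $[t_{n_0},0)\times(-\infty,R]$ for every $R$.
\end{lemma}

\begin{proof}
Put $A_n=2^n$ and $L_n=\ell^n$. We will choose first $\ell=\ell(k)$ large, and then $n_0$ large. Implicit constants may depend on $\ell$, but exponents denoted by $C$ depend only on $k$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\smallskip
{\it Step 1: interaction of two waves.} Let $z=z_0+z_1e^{i\vartheta}$. The means over $\vartheta$ of $P_n(|z|^2)$ and $Q_n(|z|^2)\bar ze^{i\vartheta}$ have the form
$$\mathcal P_n(|z_0|^2,|z_1|^2)\qquad\text{and}\qquad\bar z_1\mathcal Q_n(|z_0|^2,|z_1|^2),$$
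where $\mathcal P_n$ and $\mathcal Q_n$ are polynomials with nonnegative coefficients. Write $V_n=\partial_2\mathcal P_n$. By the binomial formula, the polynomials
\begin{equation}\label{norm}
A_n^{-2k}V_n(A_n^2p,A_n^2q)\qquad\text{and}\qquad\eps_n^{-5}A_n^{4-2k}\mathcal Q_n(A_n^2p,A_n^2q)
\end{equation}
converge, as $n\to\infty$, to homogeneous polynomials of degrees $k$ and $k-2$ with all coefficients positive.

Consider the finite expansion
\begin{equation}\label{harm}
N_n(z,\kappa_*e^{i\vartheta})=\sum_jG_j(z_0,z_1,\kappa_*)e^{ij\vartheta}.
\end{equation}
The coefficients $G_0$ and $G_1$ are the derivatives of $\mathcal P_n+2\mathcal Q_n\Rea(\kappa_*\bar z_1)$ with respect to $\bar z_0$ and $\bar z_1$. Therefore
\begin{equation}\label{two}
G_0=(\partial_1\mathcal P_n)z_0,\qquad G_1=V_nz_1+\mathcal Q_n\kappa_*\qquad\text{if }\Rea(\kappa_*\bar z_1)=0 .
\end{equation}
The remaining $G_j$ vanish if $z_0=0$, and also if $z_1=\kappa_*=0$.

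By \eqref{norm} and the implicit function theorem, we can fix $0<\delta\le1/2$ such that, for all large $n$, the equation
\begin{equation}\label{ramp}
V_n\big(A_n^2\rho_n(y)^2,A_n^2\delta^2\chi(y)^2\big)=V_n(A_n^2,0)
\end{equation}
defines a nonincreasing function $\rho_n:\R\to[3/4,1]$. Its derivatives are bounded uniformly in $n$, and $\rho_n=1$ for $y\le0$. Equation \eqref{ramp} says that a wave which grows like $\delta A_n\chi$ while crossing a pulse of shape $A_n\rho_n$ rotates at a constant rate.

\smallskip
{\it Step 2: the pulses.} Let $s_n=(t-t_n)/\tau_n$. Define the centers of the pulses by
$$x_{n_0-1}(t)=5L_{n_0-1},\qquad x_n(t)=x_{n-1}(t)+L_n(100s_n-25)\quad(n\ge n_0),$$
and put
$$K_n=\tfrac12\dot x_n,\qquad E_n=e^{iK_nx-iK_n^2t},\qquad D_n=\partial_t+2K_n\partial_x,\qquad\sigma_n=\frac{x-x_n(t)}{L_n}.$$
Then $\cL(wE_n)=(iD_nw+\partial_x^2w)E_n$ and $D_n\sigma_n=0$. Moreover,
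\begin{equation}\label{geom}
K_n-K_{n-1}=50L_n/\tau_n,\qquad\sigma_{n-1}=\ell(\sigma_n+100s_n-25).
\end{equation}

Fix a smooth concave function $\Gamma$ with $\Gamma(y)=\min(y,0)$ for $|y|\ge1$. With $h_n=A_n^{-2k}$, define a smoothed minimum by
$$y\wedge_n\gamma=\gamma+h_n\Gamma\big((y-\gamma)/h_n\big).$$
It lies between $\min(y,\gamma)-h_n$ and $\min(y,\gamma)$, and it equals the latter when $|y-\gamma|\ge h_n$. Set
\begin{gather*}
\Lambda(s)=(10s-6)\chi(10s-6),\qquad\gamma(\sigma)=3\chi(5-|\sigma|)-1,\\
\gamma_n(\sigma)=\tfrac1{10}\,\chi(3-|\sigma|)\big(6+2\rho_{n+1}(\sigma)-\delta\big).
\end{gather*}
The function $\gamma_n$ takes values in $[0,0.8]$ and is monotone on each side of $\sigma=0$.

The $n$th pulse is $u_nE_n$, where $u_n=a_ne^{i\theta_n}$ and
\begin{equation}\label{amp}
a_n=A_n\Big[\delta\chi\big(\sigma_{n-1}\wedge_n\gamma(\sigma_n)\big)+\Lambda\big(s_n\wedge_n\gamma_n(\sigma_n)\big)\Big].
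\end{equation}
The first term describes its emission from pulse $n-1$ during the first half of $I_n$. The second describes its amplification during the second half. In both cases all rays follow the same law of growth, and each ray stops at its own exit time.

The function $a_n$ vanishes for $t\le t_n$, for $|\sigma_n|\ge5$, and for $\sigma_{n-1}\le0$. For $t\ge t_{n+1}$ it equals $A_n[\delta\chi(\gamma(\sigma_n))+\Lambda(\gamma_n(\sigma_n))]$. We use this last formula to define $a_{n_0-1}$. In particular,
\begin{equation}\label{final}
a_n=A_{n+1}\rho_{n+1}(\sigma_n)\qquad(t\ge t_{n+1},\ |\sigma_n|\le2).
\end{equation}

The phases are defined for $|\sigma_n|\le5$ by
$$-D_n\theta_n=\begin{cases}V_n(a_{n-1}^2,a_n^2)&\text{on }I_n,\\ \partial_1\mathcal P_{n+1}(a_n^2,a_{n+1}^2)&\text{on }I_{n+1},\\ P_m'(a_n^2)&\text{on }I_m,\ m\ge n+2,\end{cases}$$
with $\theta_n=0$ on the line $\sigma_{n-1}=0$, and $\theta_{n_0-1}=0$ at $t=t_{n_0}$. On $I_n$ we set
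$$\kappa_n=\frac{ie^{i\theta_n}D_na_n}{\mathcal Q_n(a_{n-1}^2,a_n^2)}.$$
Then $\Rea(\kappa_n\bar u_n)=0$. Evaluating the $G_j$ at $(u_{n-1},u_n,\kappa_n)$ and using \eqref{two}, we get
\begin{equation}\label{transport}
iD_{n-1}u_{n-1}=G_0,\qquad iD_nu_n=G_1\qquad\text{on }I_n .
\end{equation}

\smallskip
{\it Step 3: the size of the control.} We claim that, on each half of $I_n$,
\begin{equation}\label{bv}
\kappa_n=e^{i\mu_nx}b(t,x),\qquad\|\partial_xb(t)\|_{L^1}\lesssim\tau_n^{-1}\eps_n^{-5}A_n^{5-2k},
\end{equation}
where $\mu_n$ is independent of $t$ and $b(t)$ is supported in an interval of length $10L_n$.

Consider the first half, and write $y=\sigma_{n-1}$ and $\gamma=\gamma(\sigma_n)$. Then
$$D_na_n=100\,\ell\,\tau_n^{-1}\delta A_n\,\chi'(y\wedge_n\gamma)\,\Gamma'\big((y-\gamma)/h_n\big).$$
On the support of this function we have $0\le y\le\min(2,\gamma+h_n)$. There $a_{n-1}=A_n\rho_n(y)$ by \eqref{final}, and
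$$\theta_n=-\frac{\tau_n}{100\,\ell}\int_0^yV_n\big(A_n^2\rho_n(y')^2,A_n^2\delta^2\chi(y'\wedge_n\gamma)^2\big)\,dy' .$$
By \eqref{ramp}, the integrand is the constant $V_n(A_n^2,0)$ except on an interval of length at most $2h_n$. On that interval it differs from the constant by $O(A_n^{2k}h_n)=O(1)$, and its $\gamma$-derivative is $O(A_n^{2k})$. So $\theta_n$ is a constant multiple of $y$ plus a function with bounded $\sigma_n$-derivative.

On the second half,
$$D_na_n=\tau_n^{-1}A_n\,\Lambda'(s_n\wedge_n\gamma_n)\,\Gamma'\big((s_n-\gamma_n)/h_n\big).$$
On the support we have $|\sigma_n|\le3$, $s_n\le\gamma_n+h_n$, $a_{n-1}=0$ and $a_n\ge\delta A_n$. All rays with $|\sigma_n|\le4$ have $\gamma=2$. During the first half they therefore meet the same amplitudes as functions of $y$, and these are constant for $y\ge5$. Hence $\theta_n$ is affine in $\sigma_n$ on these rays when $s_n=1/2$. After that time,
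$$-D_n\theta_n=V_n\big(0,A_n^2(\delta+\Lambda(s_n\wedge_n\gamma_n))^2\big),$$
which depends on $t$ alone as long as $s_n\le\gamma_n-h_n$. As before, it follows that on the support $\theta_n$ is the sum of a constant multiple of $\sigma_n$, a function of $t$, and a function with bounded $\sigma_n$-derivative.

In both cases $a_{n-1}^2+a_n^2\gtrsim A_n^2$ on the support. By \eqref{norm}, the function $1/\mathcal Q_n$ and its $\sigma_n$-derivative are $O(\eps_n^{-5}A_n^{4-2k})$ there. The factors $\chi'$ and $\Lambda'$ are uniformly Lipschitz in $\sigma_n$. The factor $\Gamma'$ has total variation at most $2$, because $\Gamma'$ is monotone and its argument has at most two intervals of monotonicity if $\ell>\sup|\gamma'|$. This proves \eqref{bv}.

From \eqref{bv} we obtain
$$|\hat\kappa_n(t,\mu)|\lesssim\tau_n^{-1}\eps_n^{-5}A_n^{5-2k}\min\big(L_n,|\mu-\mu_n|^{-1}\big).$$
Since $k\ge3$, it follows that
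\begin{equation}\label{small}
\int_{-1}^1\sup_{t\in I_n}|\hat\kappa_n(t,\mu)|\,d\mu\lesssim e^{\sqrt n}\,n^{11}\,2^{(5-2k)n}\longrightarrow0 .
\end{equation}
Let $0\le\psi\le1$ be smooth, supported in $[-1/2,1/2]$ and equal to $1$ near $0$. On $I_n$ we define
$$\kappa=(\psi(D)\kappa_n)E_n .$$
By \eqref{small}, $\kappa$ is admissible if $n_0$ is large.

We also need crude bounds for derivatives. Each derivative $L_n\partial_x$ or $\tau_nD_n$ costs a factor $O(h_n^{-1})$ on the amplitudes of pulse $n$ and its neighbors. The phase is an integral of a polynomial of size $O(A_n^{2k})$ in these amplitudes, over a time at most $1$. Therefore, on every interval $I_m$ on which the functions are defined,
\begin{equation}\label{crude}
|\partial_x^jD_n^lu_n|+|\partial_x^jD_n^l\kappa_n|\lesssim_{j,l}A_n^{1+4k(j+l)}\tau_n^{-l}L_n^{-j}.
\end{equation}
If $\ell\ge2^{4k+1}$, then $|\partial_x^j\kappa_n|\lesssim_jA_n^{1-j}$ for all $j$. Both $K_n$ and the size of $x$ on the support of $\kappa_n$ are bounded by a fixed power of $A_n$. Consequently,
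\begin{equation}\label{trunc}
\text{every Schwartz seminorm of }\kappa-\kappa_nE_n\text{ is }O(A_n^{-j})\text{ on }I_n,\text{ for every }j .
\end{equation}
Since $\kappa_n$ vanishes for $x\le0$, this gives \eqref{tail}.

\smallskip
{\it Step 4: the residual.} We add two kinds of small corrections. For $j\neq0,1$, set on $I_n$
$$c_j=\frac{G_j(u_{n-1},u_n,\kappa_n)}{j(1-j)(K_n-K_{n-1})^2}.$$
These functions are supported where the two pulses overlap, so they vanish near the endpoints of $I_n$. They satisfy
\begin{equation}\label{corr}
\cL\big(c_jE_{n-1}^{1-j}E_n^j\big)=\Big[G_j+i\big((1-j)D_{n-1}+jD_n\big)c_j+\partial_x^2c_j\Big]E_{n-1}^{1-j}E_n^j .
\end{equation}
Next, integrating along the rays on which $\sigma_m$ is constant, set
$$d_m=-i\chi(2s_m-1)\int_t^0\partial_x^2u_m\,dt' .$$
Then $iD_md_m=-\partial_x^2u_m$ for $t\ge t_{m+1}$. By \eqref{crude}, $d_m$ and its $x$-derivatives are $O(A_m^CL_m^{-2}|t|)$. On $I_n$ we define
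$$U=\sum_{m=n_0-1}^n(u_m+d_m)E_m+\sum_{j\neq0,1}c_jE_{n-1}^{1-j}E_n^j .$$
This function is continuous in time, smooth on each $I_n\times\R$, and compactly supported in $x\ge0$ on each $I_n$.

By \eqref{geom}, the intervals $|\sigma_m|\le5$, $m\le n-1$, are disjoint on $I_n$ and ordered from left to right. The terms with index $n$, the $c_j$ and $\kappa_n$ are supported in $\sigma_{n-1}\ge0$. Hence $\cL U-N_n(U,\kappa_nE_n)$ splits into one contribution for each $m\le n-2$ and one for the last two pulses.

The contribution of an index $m\le n-2$ is $E_m$ times
$$\partial_x^2d_m-P_n'(|u_m+d_m|^2)(u_m+d_m)+P_n'(|u_m|^2)u_m .$$
The $W^{M,1}$ norm of this expression is $O(A_m^CL_m^{-1}|t_n|)$.

For the last two pulses, the main terms cancel by \eqref{harm}, \eqref{transport} and \eqref{corr}. Each remaining term contains $\partial_x^2u_{n-1}$, $\partial_x^2u_n$, or one of the corrections, possibly differentiated or conjugated. By \eqref{geom} and \eqref{crude}, we are left with a bounded number of terms of the form $e^{iKx}w$, where $w$ and its first $M$ derivatives are $O(A_n^CL_n^{-2})$ and are supported in a set of measure $O(L_n)$. Thus $\|w\|_{W^{M,1}}\lesssim A_n^CL_n^{-1}$.

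Finally, the $C_b^M$ norm of $U$ on $I_n$ is bounded by a power of $A_n$. By \eqref{trunc}, replacing $\kappa_nE_n$ by $\kappa$ changes the residual by $O(A_n^{-j})$ in $W^{M,1}$, for every $j$.

We now fix $\ell$ so large that, in addition to the earlier requirements, $(2^C/\ell)^\varrho\le1/2$. By \eqref{wm1}, the force $F=\cL U-N_n(U,\kappa)$ satisfies
$$|F|_n\lesssim2^{-n}+|t_n|^\varrho\sum_m2^{-m}=o(\eps_n).$$
So $U$ is controlled from $t_{n_0}$ if $n_0$ is large.

At the point $\sigma_{n-1}=-1$ we have $|U|=A_n+O(1)$ on $I_n$, by \eqref{final}. Each pulse is bounded together with its corrections, and only finitely many pulses ever meet a given half-line $x\le R$. This proves the remaining assertions.
\end{proof}

\section{Proofs of the main results}

We fix $n_0$, $\kappa$ and $U$ as in Lemma \ref{pulses}, and we put $T_0=|t_{n_0}|\le1$.

\subsection{Finite time blow-up: Proof of Theorem \ref{main}}
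Let $v_{n_0}$ be any function controlled from $t_{n_0}$. Repeated use of Lemma \ref{step} gives functions $v_n$, controlled from $t_n$, with
$$\sup_{t_{n_0}\le t<0}\|v_{n+1}(t)-v_n(t)\|_\cM\le C(k)\,n^{-2}.$$
They converge uniformly on $[t_{n_0},0)$ to a function $u\in C([t_{n_0},0),\cM_0)$, and
\begin{equation}\label{close}
\sup_{t_{n_0}\le t<0}\|u(t)-v_{n_0}(t)\|_\cM\le C(k).
\end{equation}
On each compact subinterval, $v_n$ solves $\cL v_n=f(v_n)$ for all large $n$. Passing to the limit in Duhamel's formula, we see that $\cL u=f(u)$ on $[t_{n_0},0)$.

Now take $v_{n_0}=U$. By \eqref{basic}, \eqref{close} and Lemma \ref{pulses},
$$\|u(t)\|_{L^\infty}\ge2^{n-1}-C(k)\qquad(t\in I_n).$$
A translation in time gives the theorem with $T=T_0$. The last assertion of Remark 1 also follows from \eqref{close}. \qed

\subsection{Density of the blow-up data: Proof of Theorem \ref{dense}}
We first show that every $\phi\in\cS$ lies within a fixed distance $C_0=C_0(k)$ of a datum that blows up at time $T_0$.

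Let $W$ solve $\cL W=P_m'(|W|^2)W$ on each $I_m$, $m\ge n_0$, with $W(t_{n_0})=\phi$. Its mass is conserved. The energy
$$\int|\partial_xW|^2+P_m(|W|^2)-P_m(0)\,dx$$
is conserved on $I_m$. It does not increase from one interval to the next, because the coefficients of $P_m$ are nonnegative and nonincreasing in $m$. Hence $W$ exists on $[t_{n_0},0)$ and is bounded in $H^1\subset L^\infty$. The coefficients of the equation are bounded, so the usual energy estimates for derivatives and polynomial weights show that $W$ stays in a bounded subset of $\cS$.

For large $\lambda$, put $W_\lambda=\chi(2-|x|/\lambda)W$. Its error $Y=\cL W_\lambda-P_m'(|W_\lambda|^2)W_\lambda$ is $O(\lambda^{-j})$ in every Schwartz seminorm, for every $j$. Define
$$z_\lambda(t,x)=\Big(W_\lambda-i\int_t^0Y\,dt'\Big)(t,x+3\lambda).$$
This function is supported in $[-5\lambda,-\lambda]$ and bounded in $C_b^M$. The time derivative of the integral cancels $Y$, so
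$$\|\cL z_\lambda-N_m(z_\lambda,0)\|_{W^{M,1}}\le C\lambda^{-1}|t|\qquad(t\in I_m).$$
These are the properties used to derive \eqref{glue}. Since $U$ vanishes for $x\le0$, the function $v_{n_0}=U+z_\lambda$ is controlled from $t_{n_0}$ when $\lambda$ is large.

The previous proof now gives a solution $u$ that satisfies \eqref{close}. Its $L^\infty$ norm tends to infinity as $t\to0$, and for large $\lambda$
$$\|u(t_{n_0})-\phi(\cdot+3\lambda)\|_\cM\le\|U(t_{n_0})\|_\cM+C(k)+1=:C_0 .$$
Translating in space and time proves our first claim.

Finally, let $T\ge1$ and $c=(T_0/T)^{1/2}\le1$. Since $\cS$ is dense in $\cM_0$, we may assume that $\phi\in\cS$. Apply the claim to $c^{-1/k}\phi(\cdot/c)$, and let $u$ be the resulting solution on $[0,T_0)$. Then $c^{1/k}u(c^2t,cx)$ solves \eqref{nls} on $[0,T)$ and satisfies \eqref{blow}. By \eqref{basic}, its datum belongs to $\cM_0$ and differs from $\phi$ in norm by
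$$O(C_0\,c^{1/k})=O(T^{-1/(2k)}).$$
This completes the proof. \qed

\end{document}
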